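\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}

\title[Reduction theorems for basic pregeometries]{A short proof of the reduction theorems for basic pregeometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici, Li, Pearce and Praeger described the finite pregeometries that have no non-degenerate proper imprimitive quotient, or no non-degenerate proper normal quotient, in terms of faithful primitive and quasiprimitive group actions. We give short, self-contained proofs of both descriptions. For normal quotients, a comparison of two group orders and a count inside one coset replace the structure theory of quasiprimitive groups and the representation theory used in the original proof.
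\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Tits~\cite{T56} used incidence geometries to interpret the exceptional Lie groups, and Buekenhout~\cite{B79} widened the framework to take in sporadic simple groups. Giudici, Li, Pearce and Praeger~\cite{GLPP} proposed to study such structures through their quotients, extending earlier work on bipartite graphs~\cite{GLP}. Their setting is the family $\mathcal G$ of pairs $(\Gamma,G)$ in which $\Gamma$ is a finite pregeometry whose rank $2$ truncations are connected, and $G$ is a group of automorphisms whose orbits are the sets $X_i$ of elements of the various types $i$.

A pair is called basic if it is non-degenerate and all its proper quotients are degenerate. There are two versions of this notion, \emph{primitive-basic} and \emph{normal-basic}, defined in Sections~\ref{prim} and~\ref{normal}, and \cite{GLPP} gives a reduction theorem for each. These theorems are the starting point for the constructions in~\cite{GPP}. We reprove both. Our main contribution concerns the second, whose original proof occupies most of~\cite{GLPP} and is the only earlier proof known to us.

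\smallskip\noindent
{\bf Some notation:}\quad We write $\oplus$ for the direct sum of pregeometries (Subsection~\ref{decomp}), and $G^{\Delta}$ for the group induced by $G$ on a truncation or invariant set $\Delta$. The pregeometry $\Gamma(k,m)$ has $k$ types with $m$ elements each, and any two of its elements of different types are incident. A pair in $\mathcal G$ belongs to $\mathcal Q$ if the action of $G$ on every $X_i$ is faithful and quasiprimitive.

\begin{theorem}\label{thm:prim}
Suppose that $(\Gamma,G)\in\mathcal G$ and that $\Gamma$ is $G$-primitive-basic. Then $\Gamma$ is a direct sum $\Gamma_1\oplus\cdots\oplus\Gamma_r$ of indecomposable pregeometries, uniquely up to order. Each $G^{\Gamma_j}$ acts faithfully and primitively on every $X_i$ contained in $\Gamma_j$.
\end{theorem}

A type with only one element is a direct summand $\Gamma(1,1)$. Deleting it changes neither $G$ nor the property of being normal-basic. Thus the next theorem accounts for all normal-basic pairs.

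\begin{theorem}\label{thm:normal}
Suppose that $(\Gamma,G)\in\mathcal G$, that $\Gamma$ is $G$-normal-basic of rank $k$, and that $|X_i|\geq2$ for all $i$. Then exactly one of {\rm(i)--(iv)} holds, where $m,m'$ denote suitable integers.
\begin{itemize}
\item[(i)] $(\Gamma,G)\in\mathcal Q$.
\item[(ii)] $\Gamma=\Gamma_0\oplus\Gamma'$, where $(\Gamma_0,G^{\Gamma_0})\in\mathcal Q$, $G\cong G^{\Gamma_0}$, $G$ is unfaithful on each $X_i$ in $\Gamma'$, and either
\begin{itemize}
\item[(a)] $k\geq3$ and $\Gamma'=\Gamma(1,m)$, or
\item[(b)] $k\geq4$ and $\Gamma'=\Gamma(1,m)\oplus\Gamma(1,m')$.
\end{itemize}
\item[(iii)] $G$ is faithful on at most one $X_i$, and
\begin{itemize}
\item[(a)] $k=2$ and $\Gamma=\Gamma(1,m)\oplus\Gamma(1,m')$, or
\item[(b)] $k=3$ and $\Gamma=\Gamma(1,m)\oplus\Gamma(1,m/a)\oplus\Gamma(1,m/b)$ for divisors $a,b$ of $m$, or
\item[(c)] $3\leq k\leq m+1$ and $\Gamma=\Gamma(k,m)$.
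\end{itemize}
\item[(iv)] $G$ is faithful but not quasiprimitive on some $X_i$, and the truncation $\Gamma_0$ to the other $k-1$ types satisfies $(\Gamma_0,G^{\Gamma_0})\in\mathcal Q$ and $G\cong G^{\Gamma_0}$.
\end{itemize}
\end{theorem}

These are Theorems 1.1 and 1.2 of~\cite{GLPP}, with two points made explicit in the second. The condition $|X_i|\geq2$ is used tacitly in~\cite{GLPP}. The unfaithfulness clauses in (ii) and (iii), and the exclusion of $k=2$ from (ii)(a), are taken from \cite[Proposition~4.3]{GLPP}; they strengthen the conclusion and make the cases disjoint. Example~\ref{ex:statement} shows that the statement needs both adjustments. We also recover the supplementary results of~\cite{GLPP} on case (iii): the integer $m$ is a prime power when $k\geq4$, and the bound $k\leq m+1$ is sharp.

The original proof of Theorem~\ref{thm:normal} has two hard steps. The first \cite[Lemma~4.2]{GLPP} invokes the structure of quasiprimitive groups with two minimal normal subgroups, and analyses the projections of a point stabiliser in their product. The second \cite[Section~5]{GLPP} separates abelian from nonabelian kernels, and bounds $k$ by means of a matrix representation, Schur's Lemma and the commutativity of finite division rings. We replace these steps by Lemmas~\ref{lem:two} and~\ref{lem:three}. Our proof of the theorem does not use minimal normal subgroups, and never asks whether a group is abelian.

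Several ingredients are older. The comparison of orders in Lemma~\ref{lem:two}(a) comes from \cite[Lemma~5.4]{GLP} and \cite[Lemma~2.2]{GLPP}, and part (b) is proved for kernels in \cite[Lemma~5.4]{GLPP}. The saving comes from proving (b) for arbitrary intransitive normal subgroups and feeding the result into (a). The count in Lemma~\ref{lem:three} is modelled on the classical bound of $m+1$ for the number of parallel classes in a net of order $m$ (see~\cite{Bruck}). Our proof of Theorem~\ref{thm:prim} condenses the original one by means of an analogue, for truncations, of the basic diagram of a geometry.

\subsection{Outline of the paper}
Section~\ref{prelim} contains the definitions and two standard observations. Theorem~\ref{thm:prim} is proved in Section~\ref{prim}, and Theorem~\ref{thm:normal} in Section~\ref{normal}. Section~\ref{kernels}, which is not needed for either theorem, gives the supplementary results.

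\section{Preliminaries}\label{prelim}

\subsection{Incidence pregeometries}
A \emph{pregeometry} $\Gamma$ of \emph{rank} $k$ is a finite set $X$, partitioned into non-empty sets $X_i$ indexed by the \emph{types} $i\in I=\{1,\ldots,k\}$, together with a reflexive and symmetric \emph{incidence} relation under which distinct elements of the same $X_i$ are never incident. For $\varnothing\neq J\subseteq I$, restricting incidence to $\bigcup_{j\in J}X_j$ gives the \emph{truncation} $\Gamma_J$. Connectedness refers to the graph defined by incidence. An \emph{automorphism} is a permutation of $X$ that preserves incidence and each set $X_i$.

For $(\Gamma,G)\in\mathcal G$ we always write $T_i$ for the kernel of $G$ on $X_i$, and we call the type $i$ \emph{unfaithful} if $T_i\neq1$.

\subsection{Permutation groups}
A transitive permutation group is \emph{primitive} if it preserves no non-trivial partition, and \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive. The orbits of a normal subgroup form an invariant partition, so primitive groups are quasiprimitive. An action is \emph{regular} if it is transitive and its point stabilisers are trivial.

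Normal subgroups $M,N$ with $M\cap N=1$ centralise each other, since $[M,N]\leq M\cap N$. We use this together with the following familiar fact (compare \cite[Theorem~4.2A]{DM}).

\begin{lemma}\label{lem:cent}
Let $G$ act on a set $Y$, and let $g\in G$ centralise a subgroup $N$ that is transitive on $Y$. If $g$ fixes one point of $Y$, then it fixes them all.
\end{lemma}
\begin{proof}
If $y^g=y$, then $(y^n)^g=(y^g)^n=y^n$ for all $n\in N$.
\end{proof}

\subsection{Quotients of pregeometries}
Let $(\Gamma,G)\in\mathcal G$, and take a $G$-invariant partition of each $X_i$. The parts are the elements of an \emph{imprimitive quotient} of $\Gamma$. They inherit their types from $\Gamma$, and two parts are incident when they have incident representatives. The quotient is \emph{proper} if some part has more than one element, and \emph{normal} if the parts are the orbits of a normal subgroup of $G$.

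\subsection{Direct decompositions}\label{decomp}
Call distinct types $i,j$ \emph{completely joined} if all elements of $X_i$ are incident with all elements of $X_j$. Given a partition of $I$ into parts $J_1,\ldots,J_r$, we write $\Gamma=\Gamma_{J_1}\oplus\cdots\oplus\Gamma_{J_r}$ if types in different parts are always completely joined. If this is possible only with $r=1$, then $\Gamma$ is \emph{indecomposable}. Decompositions arise from the following form of \cite[Lemma~3.1]{GLPP}.

\begin{lemma}\label{lem:join}
Let $(\Gamma,G)\in\mathcal G$ and $i\neq j$. If $T_i$ is transitive on $X_j$, then $i$ and $j$ are completely joined.
\end{lemma}
\begin{proof}
For $x\in X_i$, the set of elements of $X_j$ incident with $x$ is $T_i$-invariant. It is non-empty because $\Gamma_{\{i,j\}}$ is connected, so it equals $X_j$.
\end{proof}

\section{Primitive-basic pregeometries}\label{prim}

\subsection{Definitions}
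A pregeometry is \emph{primitive-degenerate} if $|X_i|=1$ for some $i$. For $(\Gamma,G)\in\mathcal G$, we call $\Gamma$ \emph{$G$-primitive-basic} if its proper imprimitive quotients are all primitive-degenerate while $\Gamma$ itself is not. In that case each $G^{X_i}$ is primitive. Otherwise a non-trivial invariant partition of $X_i$, together with the singletons of the other types, would give a non-degenerate proper quotient.

\subsection{Proof of Theorem~\ref{thm:prim}}
Let $D$ be the graph on $I$ in which distinct types are adjacent when they are \emph{not} completely joined. A partition of $I$ gives a direct decomposition precisely when no edge of $D$ runs between different parts. Likewise $\Gamma_J$ is indecomposable precisely when $D$ induces a connected graph on $J$. Hence the components of $D$ give the unique decomposition of $\Gamma$ into indecomposable summands.

If $T_i\not\leq T_j$, then $T_i$ induces a non-trivial normal subgroup of the primitive group $G^{X_j}$. It is therefore transitive on $X_j$, and by Lemma~\ref{lem:join} the types $i,j$ are not adjacent. It follows that all types in a component $J$ have the same kernel, which is then the kernel of $G$ on $\Gamma_J$. Thus $G^{\Gamma_J}$ is faithful, as well as primitive, on $X_j$ for each $j\in J$. \qed

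\section{Normal-basic pregeometries}\label{normal}

\subsection{Definitions}
A pregeometry is \emph{normal-degenerate} if $|X_i|\geq2$ for at most one $i$. For $(\Gamma,G)\in\mathcal G$, we call $\Gamma$ \emph{$G$-normal-basic} if its proper normal quotients are all normal-degenerate while $\Gamma$ itself is not. In particular $k\geq2$. The condition on quotients says exactly that
\begin{equation}\tag{$*$}\label{basic}
\text{a normal subgroup of $G$ intransitive on two of the $X_i$ is trivial.}
\end{equation}
Call a type $i$ \emph{exceptional} if some non-trivial normal subgroup of $G$ is intransitive on $X_i$.

\begin{hypothesis}\label{hyp}
The pair $(\Gamma,G)$ satisfies the assumptions of Theorem~{\rm\ref{thm:normal}}, and its exceptional types are $1,\ldots,s$, where $0\leq s\leq k$. For each $i\leq s$, $N_i$ is an arbitrarily chosen non-trivial normal subgroup of $G$ that is intransitive on $X_i$.
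\end{hypothesis}

\subsection{Exceptional types}
Assume Hypothesis~\ref{hyp}. Since $|X_i|\geq2$, the kernel $T_i$ is intransitive on $X_i$. So unfaithful types are exceptional, and $i>s$ if and only if $G$ is faithful and quasiprimitive on $X_i$. For $i\neq j$, condition~\eqref{basic} gives the following, whenever the subgroups named are defined:
\begin{gather}
\text{$N_i$ is transitive on $X_j$, and so is $T_i$ if $T_i\neq1$;}\label{trans}\\
N_i\cap N_j=N_i\cap T_j=T_i\cap T_j=1.\label{meet}
\end{gather}
In particular $N_i$ and $N_j$ centralise each other.

\begin{lemma}\label{lem:two}
Assume Hypothesis~{\rm\ref{hyp}}, and let $i,j$ be distinct exceptional types.
\begin{itemize}
\item[(a)] If $|N_i|\geq|N_j|$, then $i$ is unfaithful.
\item[(b)] If $\ell$ is any third type, then $N_i$ and $N_j$ are regular on $X_\ell$, and so $|N_i|=|N_j|=|X_\ell|$.
\end{itemize}
\end{lemma}
\begin{proof}
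Let $\ell\neq j$ and $x\in X_\ell$. Since $N_i$ centralises $N_j$, which is transitive on $X_\ell$, Lemma~\ref{lem:cent} shows that the stabiliser of $x$ in $N_i$ is $N_i\cap T_\ell$.

For (a), take $\ell=i$. Then $|x^{N_i}|<|X_i|\leq|N_j|\leq|N_i|$, so this stabiliser is non-trivial and $T_i\neq1$. For (b), the stabiliser is trivial by~\eqref{meet}, and $N_i$ is transitive on $X_\ell$ by~\eqref{trans}. The same holds for $N_j$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:three}
Assume Hypothesis~{\rm\ref{hyp}} with $s\geq3$, and let $m=|N_1|$. Then $|X_\ell|=m$ for all $\ell$, and $s=k\leq m+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}(b), the groups $N_1,N_2,N_3$ all have order $m$. Every type $\ell$ differs from two of $1,2,3$, so the same lemma gives $|X_\ell|=m$. As $m\geq2$, this settles the case $k=3$.

Let $k\geq4$ and fix $1\neq g\in N_1$. For each $\ell\geq3$, use the transitivity of $N_2$ on $X_\ell$ to choose $h_\ell\in N_2$ such that $gh_\ell$ fixes a point of $X_\ell$. Here $h_\ell\neq1$ because $N_1$ is regular on $X_\ell$, and $gh_\ell\neq1$ because $N_1\cap N_2=1$.

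For $\ell\geq4$, the element $gh_\ell$ centralises $N_3$, which is transitive on $X_\ell$, so $gh_\ell\in T_\ell$ by Lemma~\ref{lem:cent}. Hence every type is exceptional. In particular $N_4$ is defined, and using it in place of $N_3$ gives $gh_3\in T_3$. Kernels of distinct types meet trivially, so $h_3,\ldots,h_k$ are distinct non-identity elements of $N_2$. Therefore $k-2\leq m-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}\label{mainproof}
Adopt the notation of Hypothesis~\ref{hyp}, and let $u\leq s$ be the number of unfaithful types. By~\eqref{trans} and Lemma~\ref{lem:join}, each unfaithful type $i$ is completely joined to all other types, and so splits off as a summand $\Gamma(1,|X_i|)$.

If $u=0$, then $s\leq1$ by Lemma~\ref{lem:two}(a), and we have (i) when $s=0$ and (iv) when $s=1$. If $u\geq1$ and $k=2$, we have (iii)(a).

Now let $u\geq1$ and $k\geq3$. Then $u=s$. This is clear for $s=1$; for $s\geq2$ the $N_i$ have equal orders by Lemma~\ref{lem:two}(b), so Lemma~\ref{lem:two}(a) applies to every exceptional type. If $s\geq3$, then Lemma~\ref{lem:three} gives (iii)(c). If $s\leq2$, then
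\[
\Gamma=\Gamma_0\oplus\bigoplus_{i\leq s}\Gamma(1,|X_i|),
\]
and $G$ is faithful and quasiprimitive on each of the $k-s\geq1$ sets $X_i$ in $\Gamma_0$. This is (ii)(a) if $s=1$, and (ii)(b) if $s=2$ and $k\geq4$. If $s=2$ and $k=3$, put $m=|X_3|=|N_1|=|N_2|$. By~\eqref{trans}, both $|X_1|$ and $|X_2|$ divide $m$, and we have (iii)(b).

Finally, the cases are disjoint. We have $u=0$ in (i) and (iv), which exclude each other, while $1\leq u\leq k-2$ in (ii) and $u\geq k-1\geq1$ in (iii). \qed

\medskip
The following example explains the two adjustments mentioned in Section~\ref{intro}.

\begin{example}\label{ex:statement}
Let $\Delta$ consist of the vertices and edges of a triangle, and let $G=\mathbb Z_3$ act by rotation. Then $\Delta\oplus\Gamma(3,1)$ is $G$-normal-basic of rank $5$. The two types of $\Delta$ are not completely joined, so (iii) fails. They are the only faithful types, whereas (i), (ii) and (iv) each require at least three. Thus types with one element must be deleted first.

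Next let $G=\mathbb Z_2$ act regularly on both types of $\Gamma(2,2)$. This pair lies in $\mathcal Q$, although $\Gamma(2,2)=\Gamma(1,2)\oplus\Gamma(1,2)$. Thus the cases would overlap without the unfaithfulness clauses.
\end{example}

\section{The kernels in cases (ii)(b) and (iii)}\label{kernels}

In case (ii)(b), and in case (iii) with $k\geq3$, there are at least two exceptional types. The next proposition recovers the information about these cases in \cite[Propositions~4.3 and~5.3]{GLPP}. In particular, it shows that $m$ is a prime power in case (iii) when $k\geq4$.

\begin{proposition}\label{prop:kernels}
Assume Hypothesis~{\rm\ref{hyp}} with $k\geq3$ and $s\geq2$. Then $T_1,\ldots,T_s$ are isomorphic minimal normal subgroups of $G$, and one line of Table~{\rm\ref{tab}} applies. In line {\rm(a)}, $G$ has no other minimal normal subgroups.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{|c|l|l|l|}
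\hline
 & Types & $T_i$ for $i\leq s$ & $\langle T_1,\ldots,T_s\rangle$\\
\hline\hline
(a) & $s=2$ & nonabelian & $T_1\times T_2$\\
(b) & $s=k=3$ & nonabelian & $T_1\times T_2\times T_3$\\
(c) & $s=k$, $\Gamma=\Gamma(k,p^d)$ & $\mathbb Z_p^d$, $p$ prime & $T_1\times T_2$\\
\hline
\end{tabular}
\medskip
\caption{The kernels in Proposition~\ref{prop:kernels}.}\label{tab}
\end{table}

\begin{proof}
We saw in Subsection~\ref{mainproof} that $T_i\neq1$ for $i\leq s$. Any non-trivial normal subgroup of $G$ inside $T_i$ may serve as $N_i$, and by Lemma~\ref{lem:two}(b) all such choices have the same order. Hence $T_i$ is minimal normal. From now on take $N_i=T_i$.

Let $i,j\leq s$ be distinct and let $x\in X_\ell$ for a third type $\ell$. Since $T_i$ and $T_j$ are regular on $X_\ell$, the stabiliser of $x$ in $T_i\times T_j$ projects bijectively onto each factor, and so $T_i\cong T_j$. In particular, if $V=T_1\times T_2$, then $|V_x|=|T_1|$ for all $x$ of type $\ell\geq3$.

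Suppose that $T_1$ is abelian. Being minimal normal, it is isomorphic to some $\mathbb Z_p^d$. For $x$ of type $\ell\geq3$, Lemma~\ref{lem:cent} gives $V_x\leq T_\ell$, since $V$ is abelian and transitive on $X_\ell$. Thus $\ell$ is exceptional, and comparing orders gives $T_\ell=V_x\leq V$. Together with Lemma~\ref{lem:three}, this yields line (c).

Suppose instead that the $T_i$ are nonabelian. By minimality they have trivial centres. Each is centralised by all the others, so their product is direct. If $s\geq3$ and $k\geq4$, then the element $gh_3$ in the proof of Lemma~\ref{lem:three} is a non-trivial element of $V\cap T_3$, a contradiction. So line (a) or (b) applies.

In line (a), a further minimal normal subgroup would centralise $V$, and would be transitive on $X_3$ because the type $3$ is not exceptional. Lemma~\ref{lem:cent} would then give $V_x\leq T_3=1$ for $x\in X_3$, which is false.
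\end{proof}

We close with \cite[Example~5.8]{GLPP} in geometric form. It shows that $k=m+1$ occurs for every prime power $m$.

\begin{example}
Let $G$ be the group of maps $v\mapsto\lambda v+w$ of the affine plane $\mathbb F_m^2$, where $0\neq\lambda\in\mathbb F_m$ and $w\in\mathbb F_m^2$. Take the $X_i$ to be the $m+1$ parallel classes of lines, two lines being incident when they meet. This pregeometry is $\Gamma(m+1,m)$, and $G$ is a group of automorphisms that is transitive and unfaithful on each $X_i$.

A non-trivial normal subgroup of $G$ contains a non-trivial translation: given an element with $\lambda\neq1$, take its commutator with any non-trivial translation. Conjugating by scalars, we see that the subgroup contains all translations in some direction. These are transitive on every parallel class in another direction, so~\eqref{basic} holds and the pregeometry is $G$-normal-basic.
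\end{example}

\end{document}
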